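\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dist}{\operatorname{dist}}
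\newcommand{\ad}{\operatorname{ad}}

\title[A Littlewood--Offord Theorem for Local Hamiltonians]{A Polynomial Littlewood--Offord Theorem for Eigenvalue Multiplicities of Local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Littlewood--Offord problem, local Hamiltonians, atoms of spectral distributions, Jordan blocks, Lefschetz properties}

\subjclass[2020]{60E15, 46L53, 81Q10, 13E10}

\begin{document}

\begin{abstract}
This paper extends the polynomial Littlewood--Offord theory from independent random signs to independent matrix algebras. We consider an arbitrary operator on $(\C^q)^{\otimes n}$ which is a sum of terms acting on at most $d$ tensor factors and which has $m$ non-zero terms of top degree on disjoint sets of factors. We show that each eigenspace occupies a fraction of at most $17d(5q/2)^{d/2}\log(2m)/\sqrt{m}$ of the whole space. Nothing is assumed about the size of the terms or the way in which they overlap. The dependence on $m$ is optimal up to the logarithm. For two-body interactions we remove the logarithm, and so obtain the operator version of the quadratic Littlewood--Offord bound of Kwan and Sauermann \cite{KS23}.

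Both results are deduced from an approximate Lefschetz property: in $\C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, multiplication by any form with many disjoint monomials has almost full rank. We also show that, unlike for random signs, the bounds do not extend from single eigenvalues to short intervals.
\end{abstract}

\maketitle

\section{Introduction}

A function that genuinely depends on many independent variables should take no single value with large probability. The Littlewood--Offord problem asks for a quantitative form of this principle. For a linear combination of $m$ independent random signs with non-zero coefficients, Erd\H{o}s \cite{Erd45} proved that all atoms have mass $O(m^{-1/2})$.

For a multilinear polynomial of degree $d$ in random signs, the role of $m$ is taken by the number of monomials of degree $d$ in disjoint sets of variables. Bounds of the form $m^{-c_d}$ were obtained in \cite{CTV06,RV13}, with applications to random matrices and to complexity theory. Meka, Nguyen, and Vu \cite{MNV16} reached $m^{-1/2+o(1)}$, and Kane's work on the Gotsman--Linial problem \cite{Kan14} yields $m^{-1/2}(\log m)^{O_d(1)}$. The sharp order $m^{-1/2}$, conjectured by Nguyen and Vu, was established for $d=2$ by Kwan and Sauermann \cite{KS23}; for general $d$, it follows from the asymptotic form of the Gotsman--Linial bound.

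Here, we study the same question when each sign is replaced by a full matrix algebra. Let $q\geq2$ and $[n]:=\{1,\dots,n\}$. We write $M_q(\C)=\C1\oplus\fsl_q$, where $\fsl_q$ is the space of traceless matrices. Every $A\in M_q(\C)^{\otimes n}$ then has a unique expansion
$$A=\sum_{S\subseteq[n]}A_S\qquad\text{with}\qquad A_S\in\fsl_q^{\otimes S}\otimes 1^{\otimes [n]\setminus S}.$$
For $q=2$, this is the expansion into Pauli strings, grouped by their supports. The \emph{degree} of $A$ is the largest size $d$ of a set $S$ with $A_S\neq0$. The \emph{matching number} of $A$ is the largest number of pairwise disjoint sets $S$ with $|S|=d$ and $A_S\neq0$. Selfadjoint operators of degree at most $d$ are the \emph{$d$-local Hamiltonians} of quantum information theory, and polynomials in random signs are the diagonal operators for $q=2$.

For an operator $B$ on a finite dimensional space $\mathcal H$, we put
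$$\kappa(B):=\frac{\dim\ker B}{\dim\mathcal H}.$$
If $A$ is selfadjoint, then $\kappa(A-\lambda)$ is the mass that its eigenvalue distribution gives to $\lambda$. The Littlewood--Offord problem thus becomes the question of how degenerate an energy level of a local Hamiltonian can be.

Two kinds of results bear on this question. Quantum hypercontractivity shows that a non-zero operator of degree $d$ on qubits satisfies $\kappa(A)\leq1-e^{-O(d)}$; see \cite{MO10,Mon12}. This holds in full generality, but it does not improve as the matching number grows. Central limit theorems for the eigenvalue distribution, such as those in \cite{KLW15,BC15}, do force the atoms to be small, but they need interactions of short range and controlled size. To our knowledge, no bound tending to zero with the matching number was known without such assumptions, even for $d=q=2$. The commutative proofs condition on some of the variables, and this has no meaning if the terms of $A$ fail to commute.

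Our first main result gives such a bound, with the optimal exponent.

\begin{theorem}\label{thm:main}
Let $A\in M_q(\C)^{\otimes n}$ be a (not necessarily selfadjoint) operator of degree $d\geq1$ with matching number $m$. Then, for every $\lambda\in\C$,
$$\kappa(A-\lambda)\leq 17\,d\,\Big(\frac{5q}{2}\Big)^{d/2}\,\frac{\log(2m)}{\sqrt m}.$$
\end{theorem}

By Example \ref{ex:optimal}, no bound of smaller order than $q^{d/2}m^{-1/2}$ is possible. For two-body interactions, we reach precisely this order.

\begin{theorem}\label{thm:quadratic}
There is an absolute constant $C$ such that every $A\in M_q(\C)^{\otimes n}$ of degree $d\in\{1,2\}$ with matching number $m$ satisfies
$$\kappa(A-\lambda)\leq \frac{C\,q^{d/2}}{\sqrt m}\qquad\text{for all $\lambda\in\C$}.$$
\end{theorem}

We do not know whether the logarithm can be removed for $d\geq3$, and we claim no improvement in the commutative case. It is essential that both theorems concern exact multiplicities. For random signs, the estimate of \cite{MNV16} extends to intervals of unit length if the $m$ chosen coefficients have modulus at least one. For operators, this is false already for $d=2$; see Example \ref{ex:interval}.

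We will deform $A$ into a nilpotent element of the commutative algebra
$$R_n:=\C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),$$
which acts on itself by multiplication. The two theorems are thereby reduced to the following statement.

\begin{theorem}\label{thm:forms}
Let $f\in R_n$ be homogeneous of degree $d\geq1$, and suppose that $m\geq1$ monomials in pairwise disjoint sets of variables have non-zero coefficients in $f$. Then the following statements hold true:
\begin{enumerate}
 \item\label{it:general} We have $\kappa(f)\leq12\,d\,5^{d/2}\log(2m)/\sqrt m$.
 \item\label{it:two} If $d\leq2$, then $\kappa(f)\leq C/\sqrt m$ with an absolute constant $C$.
\end{enumerate}
\end{theorem}

For linear forms, this is the hard Lefschetz property of $R_n$, whose use in subset sum problems goes back to Stanley \cite{Sta80}; see also \cite{Pro82}. The passage from a polynomial on the discrete cube to its top degree part in $R_n$ is related to the Hilbert function method of Smolensky \cite{Smo93}.

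The proof of \ref{it:general} compares the kernel of $f$ with its cokernel and then differentiates the relation $fv=0$. These two operations were used in \cite{CS16,MSW17} to exclude atoms in free probability theory, and in quantitative form in \cite{BM20}. In our setting, together with a concentration inequality of Talagrand \cite{Tal95}, they show that a form with many Jordan blocks has hardly any long ones. On the other hand, a large matching number allows us to rescale $f$ to an almost normal operator, and such an operator must have long Jordan blocks.

The paper is arranged in the following way.

Section \ref{sec:preliminaries} collects some elementary facts about $R_n$. The two parts of Theorem \ref{thm:forms} are proven in Sections \ref{sec:general} and \ref{sec:quadratic}, which are independent of each other. In Section \ref{sec:hamiltonians}, we deduce Theorems \ref{thm:main} and \ref{thm:quadratic} and discuss to what extent they are sharp.

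\section{A short account of the square-free algebra}\label{sec:preliminaries}

This section fixes the notation and recalls the linear algebra that we need. We write $R$ for $R_n$ and call homogeneous elements \emph{forms}.

\subsection{Multiplication operators and derivatives}

We declare the monomials $x_T:=\prod_{i\in T}x_i$, $T\subseteq[n]$, to be an orthonormal basis of $R\cong(\C^2)^{\otimes n}$, and we identify each element of $R$ with the operator of multiplication by it. The adjoint $\partial_i:=x_i^\ast$ maps $x_T$ to $x_{T\setminus\{i\}}$ if $i\in T$ and to $0$ otherwise. The operator $x_i\partial_i$ is a derivation of $R$. We denote by $\tau$ the normalized trace on $\operatorname{End}(R)$ and put $\|B\|_2:=\tau(B^\ast B)^{1/2}$.

\subsection{Leading monomials}\label{subsec:leading}

We order the subsets $T\subseteq[n]$ by the value of $\sum_{i\in T}2^i$. For $0\neq v\in R$, let $\ini(v)$ be the largest $T$ for which $x_T$ occurs in $v$. Adding an element to two sets that do not contain it preserves their order. Hence, if $T=\ini(v)$, then
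\begin{equation}\label{eq:leading}
\ini(x_iv)=T\cup\{i\}\ \text{ for $i\notin T$}\qquad\text{and}\qquad\ini(\partial_iv)=T\setminus\{i\}\ \text{ for $i\in T$}.
\end{equation}

For a subspace $V\subseteq R$, we put $\ini(V):=\{\ini(v)\mid 0\neq v\in V\}$. By Gaussian elimination, this family has $\dim V$ members. If $V=\bigoplus_kV_k$ is graded by the degree, then exactly $\dim V_k$ of them have size $k$. If $V$ is an ideal, then \eqref{eq:leading} shows that $\ini(V)$ is \emph{increasing}, i.e., closed under taking supersets.

Let $\mu_p$ be the law of the random subset of $[n]$ which contains each element independently with probability $p$. For an increasing family $\A$, the function $p\mapsto\mu_p(\A)$ is non-decreasing.

\subsection{Degenerations}\label{subsec:degeneration}

The rank of a matrix is lower semicontinuous. Therefore, if $B_0$ is a limit of non-zero multiples of conjugates of $B$, then $\kappa(B)\leq\kappa(B_0)$.

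For non-zero scalars $t_i$, the \emph{rescaling} $x_i\mapsto t_ix_i$ is an automorphism of $R$, so it replaces each $f\in R$ by a conjugate operator. In particular, setting some of the variables in $f$ to zero cannot decrease $\kappa(f)$. Note also that $\kappa(f)$ is unchanged if we delete from $R$ the variables that do not occur in $f$.

\subsection{Nilpotent operators and representations of $\fsl_2$}\label{subsec:sl2}

Let $f$ be a nilpotent operator, and choose a basis consisting of Jordan chains $v,fv,\dots,f^{L-1}v$. We assign to $f^kv$ the \emph{weight} $2k-L+1$. Then $f$ is the raising operator of a representation of $\fsl_2$ with these weights.

A linear form $z\in R_s$ in which all $s$ variables occur is, after rescaling, the raising operator of $(\C^2)^{\otimes s}$. Thus the weight of a uniformly chosen vector of a Jordan basis for $z$ is distributed as a sum of $s$ independent random signs, and
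\begin{equation}\label{eq:linear}
\kappa(z)=2^{-s}\binom{s}{\lfloor s/2\rfloor}\leq\frac1{\sqrt s}.
\end{equation}
This is the case $d=1$ of Theorem \ref{thm:forms} \ref{it:two}.

\section{Kernels of forms under the assumption of a large matching number}\label{sec:general}

Throughout this section, $f=\sum_{|S|=d}c_Sx_S$ is a form of degree $d\geq1$, and $S_1,\dots,S_m$ are pairwise disjoint sets with $c_{S_j}\neq0$. We abbreviate $\kappa:=\kappa(f)$, which is positive as $f$ is nilpotent.

Let $P_k$ be the orthogonal projection onto $\ker f^{k+1}\ominus\ker f^k$ and put
$$N:=\sum_{k\geq0}kP_k.$$
The quantity $\|N\|_2$ measures the length of the Jordan block in which a typical basis vector lies. We will bound it from above in terms of $\kappa$ and from below in terms of $m$.

\subsection{Ingredients for the proof of Theorem \ref{thm:forms} \ref{it:general}}

\subsubsection{Comparison of kernel and cokernel}

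The kernel and the image of $f$ are both ideals, and their dimensions are complementary. Consequently, the kernel cannot shrink quickly when we move towards lower degrees. Let
$$\A:=\ini(\ker f),\qquad\theta:=\frac{\kappa}{2d},\qquad p:=\frac1{1+e^\theta}.$$

\begin{lemma}\label{lem:comparison}
We have $\mu_p(\A)\geq\kappa/2$.
\end{lemma}

\begin{proof}
Both ideals are graded, and $\dim(fR)_{k+d}=\binom nk-\dim(\ker f)_k$. We multiply this by $p^{k+d}(1-p)^{n-k-d}$ and sum over $k$. As $p/(1-p)=e^{-\theta}$, we get
$$\mu_p(\ini(fR))=e^{-d\theta}\big(1-\mu_p(\A)\big).$$
Since $p\leq\frac12$, the left hand side is at most $\mu_{1/2}(\ini(fR))=1-\kappa$. Hence
$$1-\mu_p(\A)\leq e^{\kappa/2}(1-\kappa)\leq\frac{1-\kappa}{1-\kappa/2}\leq1-\frac\kappa2.\qedhere$$
\end{proof}

\subsubsection{Derivatives of null vectors}

The next lemma says that one derivative costs at most two powers of $f$.

\begin{lemma}\label{lem:derivative}
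For all $L\geq1$ and $i\in[n]$, we have $\partial_i(\ker f^L)\subseteq\ker f^{L+2}$.
\end{lemma}

\begin{proof}
Let $f^Lv=0$. Write $f=a+x_ib$ and $v=v_0+x_iv_1$, where $a,b,v_0,v_1$ do not involve $x_i$; then $v_1=\partial_iv$. Since $f^L=a^L+Lx_ia^{L-1}b$, we have
$$a^Lv_0=0\qquad\text{and}\qquad a^Lv_1+La^{L-1}bv_0=0.$$
Multiplying the second equation by $a$ gives $a^{L+1}v_1=0$. As $f^{L+2}$ is divisible by $a^{L+1}$, the assertion follows.
\end{proof}

\subsubsection{A dimension free concentration inequality}

For a family $\mathcal B$ of subsets of $[n]$, let $\dist(T,\mathcal B):=\min_{B\in\mathcal B}|B\setminus T|$. The following is a variant of Talagrand's inequalities for the two point space \cite[Section 2.3]{Tal95}. We include the proof, which is his induction argument.

\begin{lemma}\label{lem:concentration}
Let $\theta>0$ and $p=1/(1+e^\theta)$. Every non-empty increasing family $\mathcal B$ of subsets of $[n]$ satisfies
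$$\int e^{\theta\dist(T,\mathcal B)}\,d\mu_{1/2}(T)\leq\frac1{\mu_p(\mathcal B)}.$$
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, let $\mathcal B_0\subseteq\mathcal B_1$ be the families of all $T\subseteq[n-1]$ with $T\in\mathcal B$ and with $T\cup\{n\}\in\mathcal B$, respectively. Write $\mu_p(\mathcal B_1)=a>0$ and $\mu_p(\mathcal B_0)=ua$ with $u\in[0,1]$, so that $\mu_p(\mathcal B)=a(p+(1-p)u)$. For $T\subseteq[n-1]$, we have
\begin{align*}
\dist(T\cup\{n\},\mathcal B)&\leq\dist(T,\mathcal B_1),\\
\dist(T,\mathcal B)&\leq\min\{\dist(T,\mathcal B_0),\,1+\dist(T,\mathcal B_1)\}.
\end{align*}
By induction, the integral is at most $\frac1{2a}(1+\min\{u^{-1},e^\theta\})$. It remains to check that
$$\big(1+\min\{u^{-1},e^\theta\}\big)\big(p+(1-p)u\big)\leq2.$$
For $u\geq e^{-\theta}=p/(1-p)$, this is equivalent to $(1-u)((1-p)u-p)\geq0$, which is true. On $[0,e^{-\theta}]$, the left hand side is increasing in $u$, so the inequality holds there as well.
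\end{proof}

Taken together, the three lemmas give the upper bound for $\|N\|_2$.

\begin{proposition}\label{prop:upper}
We have $\displaystyle\|N\|_2\leq\frac{4d}{\kappa}\log\frac{2e}{\kappa}$.
\end{proposition}

\begin{proof}
Put $\nu(T):=\min\{k\geq0\mid T\in\ini(\ker f^{k+1})\}$. The distribution of $\nu$ under $\mu_{1/2}$ is the eigenvalue distribution of $N$.

Given $T$, choose $B\in\A$ with $|B\setminus T|=r:=\dist(T,\A)$. Then $T\cup B=\ini(v)$ for some $v\in\ker f$. We apply to $v$ the $r$ derivatives $\partial_i$, $i\in B\setminus T$. By \eqref{eq:leading} and Lemma \ref{lem:derivative}, this produces an element of $\ker f^{2r+1}$ with leading monomial $x_T$. Hence $\nu\leq2D$, where $D:=\dist(\cdot,\A)$.

Lemmas \ref{lem:comparison} and \ref{lem:concentration} give $\int e^{\theta D}\,d\mu_{1/2}\leq2/\kappa$. The function $\log^2$ is concave and increasing on $[e,\infty)$, so that Jensen's inequality yields
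$$\theta^2\int D^2\,d\mu_{1/2}\leq\int\log^2\big(e^{1+\theta D}\big)\,d\mu_{1/2}\leq\log^2\frac{2e}\kappa.$$
As $\theta=\kappa/(2d)$, this proves the claim.
\end{proof}

\subsubsection{Almost normal nilpotent operators}

For the lower bound, we use a special case of the inequality between weights and moment maps from geometric invariant theory; see \cite{Nes84}.

\begin{lemma}\label{lem:moment}
We have $\|f\|_2^2\leq\|N\|_2\,\|f^\ast f-ff^\ast\|_2$.
\end{lemma}

\begin{proof}
Since $f$ maps $\ker f^{k+1}$ into $\ker f^k$, we have $P_jfP_k=0$ unless $j<k$. Therefore
$$\tau\big(N(f^\ast f-ff^\ast)\big)=\sum_{j<k}(k-j)\|P_jfP_k\|_2^2\geq\|f\|_2^2,$$
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

The commutator is small if no single variable carries much of the weight of $f$. For $W\subseteq[n]$, we put
$$\omega(W):=\sum_{S\supseteq W}|c_S|^2,$$
and we call $f$ \emph{balanced} if $\omega(\emptyset)=1$ and $\omega(\{i\})\leq2/m$ for all $i\in[n]$. This can be arranged by minimizing a norm over the rescalings, as in \cite{KN79}.

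\begin{lemma}\label{lem:balance}
After a rescaling of the variables and multiplication by a positive constant, the form $f$ is balanced.
\end{lemma}

\begin{proof}
For $w\in\R^n$, write $w(S):=\sum_{i\in S}w_i$ and consider
$$\Psi(w):=\log\sum_S|c_S|^2e^{w(S)}-\frac1m\sum_{j=1}^mw(S_j).$$
The sum under the logarithm is at least the geometric mean of its terms for $S_1,\dots,S_m$. Thus $\Psi\geq\frac1m\sum_j\log|c_{S_j}|^2$. It follows that $\Psi(w)+\frac1m\sqrt{1+|w|^2}$ attains its minimum, and at a minimizer $w$ we have $|\nabla\Psi(w)|\leq1/m$. Each $i$ lies in at most one of the sets $S_j$, so this implies
$$\sum_{S\ni i}|c_S|^2e^{w(S)}\leq\frac2m\sum_S|c_S|^2e^{w(S)}.$$
It suffices to replace $x_i$ by $e^{w_i/2}x_i$ and to normalize.
\end{proof}

\begin{lemma}\label{lem:commutator}
If $f$ is balanced, then
$$\|f\|_2^2=2^{-d}\qquad\text{and}\qquad\|f^\ast f-ff^\ast\|_2^2\leq\frac8m\Big(\frac54\Big)^d.$$
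\end{lemma}

\begin{proof}
Put $Z_i:=\partial_ix_i-x_i\partial_i$, so that $\partial_ix_i=\frac12(1+Z_i)$ and $x_i\partial_i=\frac12(1-Z_i)$. The operators $1,Z_i,x_i,\partial_i$ act on the $i$-th tensor factor and are orthogonal, with squared norms $1,1,\frac12,\frac12$. In particular, $\|f\|_2^2=2^{-d}$.

For $|S|=|S'|=d$, let $T:=S\cap S'$, $B:=S\setminus T$, and $B':=S'\setminus T$. With $Z_W:=\prod_{i\in W}Z_i$, we have
$$x_S^\ast x_{S'}-x_{S'}x_S^\ast=2^{1-|T|}\sum_{W\subseteq T,\ |W|\text{ odd}}x_B^\ast x_{B'}Z_W.$$
The operators $x_B^\ast x_{B'}Z_W$, for pairwise disjoint sets $B,B',W$, are mutually orthogonal. If $|B|=|B'|=b$ and $|W|$ is odd, then such an operator has squared norm $4^{-b}$, and its coefficient in $f^\ast f-ff^\ast$ is
$$2^{1-d+b}\sum_T\overline{c_{B\cup T}}\,c_{B'\cup T},$$
where $T$ runs over the sets of size $d-b$ that contain $W$ and avoid $B\cup B'$. By the Cauchy--Schwarz inequality, the squared modulus of the sum over $T$ is at most $\omega(B\cup W)\,\omega(B'\cup W)$. Furthermore,
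$$\sum_{|B|=b,\ B\cap W=\emptyset}\omega(B\cup W)=\binom{d-|W|}{b}\omega(W).$$
Dropping the condition $B\cap B'=\emptyset$, we obtain
$$\|f^\ast f-ff^\ast\|_2^2\leq4^{1-d}\sum_{1\leq|W|\leq d}\omega(W)^2\sum_b\binom{d-|W|}{b}^2\leq4\sum_{W\neq\emptyset}4^{-|W|}\omega(W)^2.$$
Finally, $\omega(W)\leq2/m$ for $W\neq\emptyset$, and $\sum_W4^{-|W|}\omega(W)=(5/4)^d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forms} \ref{it:general}}

Rescalings do not change $\kappa$, so by Lemma \ref{lem:balance} we may suppose that $f$ is balanced. Lemmas \ref{lem:moment} and \ref{lem:commutator} then show that
$$\|N\|_2\geq5^{-d/2}\sqrt{m/8}.$$
Comparing this with Proposition \ref{prop:upper}, we find
$$\kappa\leq\frac{12\,d\,5^{d/2}}{\sqrt m}\,\log\frac{2e}{\kappa}.$$
If $\kappa\geq e/\sqrt m$, then the logarithm is at most $\log(2m)$, and the assertion follows. If $\kappa<e/\sqrt m$, then the assertion holds because $e\leq12\sqrt5\log2$.\qed

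\begin{remark}
Since ranks do not change under field extensions, Theorem \ref{thm:forms} holds over every field of characteristic zero. It fails in characteristic $\ell>0$, where $f^\ell=0$ and hence $\kappa(f)\geq1/\ell$.
\end{remark}

\subsection{More about the individual degrees}

The bound on $\kappa(f)$ implies that multiplication by $f$ has almost maximal rank in each degree separately.

\begin{corollary}
For $k\leq n/2$, the kernel of $f$ in degree $k$ has dimension at most $2\kappa(f)\binom nk$. For $k\geq n/2$, the same bound holds for $\dim(R/fR)_k$.
\end{corollary}

\begin{proof}
By double counting, the proportion of $k$-element sets that belong to an increasing family is non-decreasing in $k$. For $k\leq n/2$, at least half of all sets have size at least $k$. This gives the first claim when applied to $\ini(\ker f)$. The second follows in the same way from the complement of $\ini(fR)$, which is a decreasing family of measure $\kappa(f)$.
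\end{proof}

\section{The optimal bound for quadratic forms}\label{sec:quadratic}

In this section, we prove Theorem \ref{thm:forms} \ref{it:two}. We first trade the kernel of $f$ for a subquotient of $R$ of comparable dimension, on which the squares of many linear forms almost vanish. We then bound the dimension of such subquotients.

\subsection{Passing from a form to its derivatives}

The following lemma expresses a classical property of $\fsl_2$-triples; see \cite{Kos59}.

\begin{lemma}\label{lem:weights}
Let $f\in R$ be a form of positive degree, and put $f_i:=\partial_i(f)\in R$. There are ideals $V'\subseteq V$ of $R$ such that
$$\dim V/V'\geq\tfrac12\dim\ker f\qquad\text{and}\qquad x_if_iV\subseteq V'\quad\text{for all $i\in[n]$}.$$
\end{lemma}

\begin{proof}
Choose a Jordan basis for $f$, and let $W_k$ be the span of the basis vectors of weight at least $k$. Each Jordan chain contains exactly one vector whose weight is $0$ or $1$. Hence one of the pairs $(V,V')=(W_0,W_1)$ and $(V,V')=(W_1,W_2)$ satisfies the dimension bound.

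Now decompose $\operatorname{End}(R)$ into irreducible representations of $\fsl_2$. The kernel of $\ad f$ is spanned by highest weight vectors, whose weights are non-negative. Thus every operator that commutes with $f$ preserves each $W_k$, and the $W_k$ are ideals. The intersection of the kernel and the image of $\ad f$ is spanned by highest weight vectors of positive weight, so its elements map $W_k$ into $W_{k+1}$. The operator $x_if_i=[x_i\partial_i,f]$ lies in this intersection.
\end{proof}

For most $i$, the factor $x_i$ can almost be cancelled. For an $R$-module $J$ of finite dimension, let $\eta_i(J)$ be the dimension of $\{v\in J\mid x_iv=0\}/x_iJ$.

\begin{lemma}\label{lem:influence}
All ideals $V'\subseteq V$ of $R$ satisfy $\sum_{i=1}^n\eta_i(V/V')\leq2^n\sqrt n$.
\end{lemma}

\begin{proof}
We have $\eta_i(V)=\dim V-2\dim x_iV$. By \eqref{eq:leading}, $\dim x_iV$ is at least the number of $T\in\ini(V)$ with $i\notin T$. Therefore
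$$\sum_{i=1}^n\eta_i(V)\leq\sum_{T\in\ini(V)}(2|T|-n)\leq\frac12\sum_{T\subseteq[n]}\big|2|T|-n\big|\leq2^{n-1}\sqrt n,$$
and likewise for $V'$. Since $\eta_i$ is the dimension of the homology of the differential $x_i$, the long exact sequence gives $\eta_i(V/V')\leq\eta_i(V)+\eta_i(V')$.
\end{proof}

\subsection{A Sperner type inequality for subquotients}

In the next proposition, it is important that the errors $\epsilon$ do not add up over the $r$ forms.

\begin{proposition}\label{prop:sperner}
Let $z_1,\dots,z_r\in R$ be linear forms in pairwise disjoint sets of variables. Suppose that exactly $s_a\geq2$ variables occur in $z_a$, and put $s:=s_1+\dots+s_r$. Let $V'\subseteq V$ be ideals such that each $z_a^2$ acts on $V/V'$ with rank at most $\epsilon2^n$. Then, with an absolute constant $C$,
$$\dim V/V'\leq C\big(\epsilon+s^{-1/2}\big)2^n.$$
\end{proposition}

\begin{proof}
We may suppose that $s_1$ is the largest of the $s_a$. We proceed in four steps.

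\smallskip\noindent\emph{Step 1.}
For each $a$, choose a Jordan basis for $z_a$ in the subalgebra generated by its variables. Products of such vectors with monomials in the remaining variables form a basis of $R$, which we endow with the uniform probability measure $\bP$. This basis is partitioned into Jordan chains for $z_a$, which we call \emph{$a$-lines}; we think of $z_a$ as moving upwards along them.

A basis vector is described by a label, consisting of the $r$ chains and the monomial, and by its $r$ positions in these chains. We order the basis lexicographically, first by the label and then by the positions. Multiplication by $z_a$ preserves the order of the basis vectors that it does not annihilate. Let $\cV'\subseteq\cV$ be the sets of leading basis vectors of the non-zero elements of $V'$ and $V$. Both sets meet each $a$-line in an upper segment, and $\cJ:=\cV\setminus\cV'$ satisfies $\bP(\cJ)=2^{-n}\dim V/V'$.

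If an $a$-line contains $j\geq3$ points of $\cJ$, then the upper $j-2$ of them are leading vectors of elements of $z_a^2V$. The space $z_a^2V+V'$ has at most $\epsilon2^n$ leading vectors outside of $\cV'$. Since $j\leq3(j-2)$, the set $\cE_a$ of all points of $\cJ$ on such $a$-lines satisfies
\begin{equation}\label{eq:exceptional}
\bP(\cE_a)\leq3\epsilon.
\end{equation}

\smallskip\noindent\emph{Step 2.}
Each $1$-line contains at most two points of $\cJ\setminus\cE_1$. Counting the lines by \eqref{eq:linear}, we see that every event $\cF$ which does not depend on the first factor satisfies
\begin{equation}\label{eq:lines}
\bP(\cJ\cap\cF)\leq3\epsilon+2s_1^{-1/2}\,\bP(\cF).
\end{equation}
If $s_1\geq s/2$, this already proves the proposition. From now on, let $s_1<s/2$.

\smallskip\noindent\emph{Step 3.}
Let $\alpha_a$ and $\beta_a$ be the numbers of points above and below a basis vector on its $a$-line. Its weight for $z_a$ is $h_a:=\beta_a-\alpha_a$. On a line of length $L$, the sum of $h_a$ over the upper $k$ points equals $k(L-k)\geq0$.

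A point of $\cJ\setminus\cE_a$ is the lowest point of $\cV$ on its $a$-line, or the highest point outside of $\cV'$ on that line. In the first case, the sum of $h_a$ over the part of the line in $\cV$ is $(\alpha_a+1)\beta_a$. In the second case, the sum over the part in $\cV'$ is $\alpha_a(\beta_a+1)$. Hence
\begin{equation}\label{eq:correlation}
\sum_{a=1}^r\bE\big[\one_{\cJ\setminus\cE_a}\alpha_a\beta_a\big]\leq\bE\Big[(\one_{\cV}+\one_{\cV'})\sum_{a=1}^rh_a\Big]\leq\sqrt s,
\end{equation}
where the last inequality holds because $\sum_ah_a$ is distributed as a sum of $s$ independent signs.

\smallskip\noindent\emph{Step 4.}
The events $\cG_a:=\{\alpha_a\beta_a\geq s_a/16\}$ are independent. We claim that $\bP(\cG_a)\geq c$ for an absolute constant $c>0$. Indeed, the event $|h_a|\geq\max\{2,\sqrt{s_a}\}$ has positive probability for every $s_a\geq2$, and by the central limit theorem this probability is bounded below. On this event, the length $L$ of the $a$-line satisfies $L-1\geq\max\{2,\sqrt{s_a}\}$. On every line of such length, at least $\lfloor(L-1)/2\rfloor\geq L/4$ points have $\alpha_a,\beta_a\geq(L-1)/4$, and these belong to $\cG_a$. This proves the claim.

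Put $\Gamma:=\sum_{a\geq2}s_a\one_{\cG_a}$. By \eqref{eq:exceptional} and \eqref{eq:correlation},
$$\bE[\one_\cJ\Gamma]\leq16\sqrt s+3\epsilon s.$$
The variable $\Gamma$ has mean at least $cs/2$ and variance at most $s_1s$. By Chebyshev's inequality, the event $\cF:=\{\Gamma<cs/4\}$ has probability at most $16s_1/(c^2s)$, and it does not depend on the first factor. Using \eqref{eq:lines} on $\cF$ and the last display on its complement, we arrive at
$$\bP(\cJ)\leq3\epsilon+\frac{32\sqrt{s_1}}{c^2s}+\frac4{cs}\big(16\sqrt s+3\epsilon s\big),$$
which is the asserted bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forms} \ref{it:two}}

In view of \eqref{eq:linear}, we may take $d=2$. By Subsection \ref{subsec:degeneration}, we may also suppose that $n=2m$, so that the $m$ given monomials partition $[n]$ into pairs.

Let $V'\subseteq V$ be as in Lemma \ref{lem:weights} and put $J:=V/V'$. The element $u_i:=x_i+f_i$ is a linear form in which both variables of the pair containing $i$ occur. Since $x_if_i$ annihilates $J$, the elements $u_i^2$ and $f_i^2$ act on $J$ in the same way. For the same reason, $f_i$ maps $J$ into the kernel of $x_i$, and it annihilates $x_iJ$. Therefore $u_i^2$ has rank at most $\eta_i(J)$ on $J$.

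Put $\epsilon:=2/\sqrt n$, and call $i$ \emph{good} if $\eta_i(J)\leq\epsilon2^n$. By Lemma \ref{lem:influence}, at least half of all indices are good. Hence at least $m/2$ pairs contain a good index.

We now construct disjoint sets $B_1,\dots,B_r\subseteq[n]$. As long as there is a good index $i_a$ whose pair avoids $B_1\cup\dots\cup B_{a-1}$, we let $B_a$ consist of the indices outside of this union whose variables occur in $u_{i_a}$. Then $|B_a|\geq2$. When the process stops, every pair with a good index meets some $B_a$, so that $s:=\sum_a|B_a|\geq m/2$.

Let $\sigma_t$ be the rescaling which multiplies the variables in $B_a$ by $t^a$ and fixes all others. The form $u_{i_a}$ involves only variables from $B_1\cup\dots\cup B_a$. As $t\to\infty$, the form $t^{-a}\sigma_t(u_{i_a})$ thus converges to a linear form $z_a$ whose variables are exactly those in $B_a$. Along a subsequence, $\sigma_t(V')\subseteq\sigma_t(V)$ converge in their Grassmannians to subspaces $\overline{V'}\subseteq\overline V$, which are again ideals. By lower semicontinuity of the rank,
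$$\dim\big(z_a^2\overline V+\overline{V'}\big)\leq\dim\big(u_{i_a}^2V+V'\big)\leq\dim\overline{V'}+\epsilon2^n.$$
Proposition \ref{prop:sperner} applies to $\overline V/\overline{V'}$ and gives
$$\kappa(f)\leq2\cdot2^{-n}\dim J\leq2C\big(\epsilon+s^{-1/2}\big)\leq\frac{4\sqrt2\,C}{\sqrt m}.$$
This completes the proof of Theorem \ref{thm:forms}.\qed

\section{Applications to local Hamiltonians}\label{sec:hamiltonians}

We return to operators on $(\C^q)^{\otimes n}$. For $a\in M_q(\C)$, we write $a^{(i)}$ for the copy of $a$ that acts on the $i$-th tensor factor.

\subsection{Reduction to the square-free algebra}

For $f\in R_n$ and $I\subseteq[n]$, let $f|_I$ be obtained from $f$ by setting the variables outside of $I$ to zero.

\begin{proposition}\label{prop:reduction}
Let $A\in M_q(\C)^{\otimes n}$ have degree $d\geq1$. There is a form $f=\sum_{|S|=d}c_Sx_S\in R_n$, with $c_S\neq0$ whenever $|S|=d$ and $A_S\neq0$, such that
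$$\kappa(A)\leq\bE\big[\kappa(f|_I)\big],$$
where $I$ is a random subset of $[n]$ with law $\mu_{2/q}$.
\end{proposition}

\begin{proof}
For $g\in GL_q(\C)$, let $\phi_g(a)$ be the $(q,1)$-entry of $gag^{-1}$. If $\phi_g(a)=0$ for all $g$, then every non-zero vector is an eigenvector of $a$, so that $a$ is scalar. Hence the functionals $\phi_g$ span the dual of $\fsl_q$.

If $A_S\neq0$, it follows that $c_S:=(\bigotimes_{i\in S}\phi_{g_i})(A_S)$ is a non-zero rational function of $(g_1,\dots,g_n)$. We choose a tuple in $GL_q(\C)^n$ at which none of these functions vanishes and conjugate $A$ by $g_1\otimes\dots\otimes g_n$. This conjugation respects the expansion $A=\sum_SA_S$.

Next, we conjugate in each factor by $\operatorname{diag}(t^{-1},1,\dots,1,t)$. The matrix unit $E:=E_{q1}$ is thereby multiplied by $t^2$, and every other matrix unit by a smaller power of $t$. After dividing by $t^{2d}$ and letting $t\to\infty$, we obtain
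$$A_0:=\sum_{|S|=d}c_S\prod_{i\in S}E^{(i)},\qquad\text{and hence}\qquad\kappa(A)\leq\kappa(A_0).$$

Under the action of $E$, the space $\C^q$ is the direct sum of $\C[x]/(x^2)$ and of $q-2$ lines on which $E$ vanishes. Therefore $A_0$ is the direct sum, over all $I\subseteq[n]$, of $(q-2)^{n-|I|}$ copies of $f|_I$ acting on the square-free algebra in the variables from $I$. These copies account for the fraction $(2/q)^{|I|}(1-2/q)^{n-|I|}$ of the total dimension, so $\kappa(A_0)=\bE[\kappa(f|_I)]$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:main} and \ref{thm:quadratic}}

The operators $A$ and $A-\lambda$ have the same terms of degree $d$, so we may take $\lambda=0$. Let $f$ and $I$ be as in Proposition \ref{prop:reduction}, and let $S_1,\dots,S_m$ be disjoint sets of size $d$ with $A_{S_j}\neq0$. The number $M$ of these sets that are contained in $I$ is binomial with parameters $m$ and $\rho:=(2/q)^d$. Thus
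$$\bE\Big[\frac1{\sqrt{M+1}}\Big]\leq\bE\Big[\frac1{M+1}\Big]^{1/2}\leq\frac1{\sqrt{(m+1)\rho}}\leq\frac{(q/2)^{d/2}}{\sqrt m}.$$
Theorem \ref{thm:forms} \ref{it:general} gives
$$\kappa(f|_I)\leq12\sqrt2\,d\,5^{d/2}\,\frac{\log(2m)}{\sqrt{M+1}}$$
for $M\geq1$, and for $M=0$ this holds because the right hand side exceeds one. Taking expectations and using $12\sqrt2\leq17$, we obtain Theorem \ref{thm:main}. Theorem \ref{thm:quadratic} follows in the same way from Theorem \ref{thm:forms} \ref{it:two}.\qed

\medskip

The union of a maximal family of disjoint sets of top degree meets every set of top degree. The theorems can therefore be restated as a structural description of highly degenerate Hamiltonians.

\begin{corollary}
Let $0<\epsilon\leq1$, and suppose that $A\in M_q(\C)^{\otimes n}$ has degree $d\geq1$ and an eigenspace of dimension at least $\epsilon q^n$. Then there is a set of $O_{d,q}(\epsilon^{-2}\log^2(2/\epsilon))$ sites which meets every $S$ with $|S|=d$ and $A_S\neq0$. For $d\leq2$, a set of $O(q^d\epsilon^{-2})$ sites suffices.
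\end{corollary}

\subsection{Optimality}

The first example shows that Theorem \ref{thm:quadratic} is sharp in both $m$ and $q$. It also shows that the constant in Theorem \ref{thm:main} has to grow exponentially with $d$.

\begin{example}\label{ex:optimal}
Let $e\in M_q(\C)$ be a projection of rank one, and let $S_1,\dots,S_m$ be disjoint sets of size $d$. The Hamiltonian $A=\sum_{j=1}^m\prod_{i\in S_j}e^{(i)}$ has degree $d$ and matching number $m$. Its eigenvalue distribution is binomial with parameters $m$ and $q^{-d}$. As $m\to\infty$, its largest atom is therefore asymptotic to $q^{d/2}\big(2\pi m(1-q^{-d})\big)^{-1/2}$.
\end{example}

The second example shows that there is no analogous bound for intervals, however short they are.

\begin{example}\label{ex:interval}
Let $Y:=\sum_{i=1}^{2m}Z^{(i)}$ with $Z:=\operatorname{diag}(1,-1)$. We add one more qubit and consider, for $t>0$,
$$A_t:=\begin{pmatrix}Y^2&tY\\ tY&t^2+Y^2\end{pmatrix}\in M_2(\C)\otimes M_2(\C)^{\otimes2m}.$$
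This is a Hamiltonian of degree two. For every $t$, it contains each of the $m$ disjoint terms $Z^{(2j-1)}Z^{(2j)}$ with the coefficient $2$. On an eigenvector of $Y$ with eigenvalue $y$, it acts as a positive semidefinite $2\times2$ matrix whose determinant is $y^4$ and whose norm is at least $t^2$. Hence at least half of the eigenvalues of $A_t$ lie in $[0,16m^4/t^2]$, an interval which shrinks to a point as $t\to\infty$.
\end{example}

\begin{thebibliography}{MNV16}

\bibitem[BC15]{BC15}
F.~G.~S.~L. Brand\~ao and M.~Cramer, \emph{Equivalence of statistical mechanical ensembles for non-critical quantum systems}, arXiv:1502.03263 (2015).

\bibitem[BM20]{BM20}
M.~Banna and T.~Mai, \emph{H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information}, J. Funct. Anal. \textbf{279} (2020), 108710.

\bibitem[CS16]{CS16}
I.~Charlesworth and D.~Shlyakhtenko, \emph{Free entropy dimension and regularity of non-commutative polynomials}, J. Funct. Anal. \textbf{271} (2016), 2274--2292.

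\bibitem[CTV06]{CTV06}
K.~P. Costello, T.~Tao, and V.~Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. \textbf{135} (2006), 395--413.

\bibitem[Erd45]{Erd45}
P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem[Kan14]{Kan14}
D.~M. Kane, \emph{The correct exponent for the Gotsman--Linial conjecture}, Comput. Complexity \textbf{23} (2014), 151--175.

\bibitem[KLW15]{KLW15}
J.~P. Keating, N.~Linden, and H.~J. Wells, \emph{Spectra and eigenstates of spin chain Hamiltonians}, Comm. Math. Phys. \textbf{338} (2015), 81--102.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math., vol. 732, Springer, 1979, pp.~233--243.

\bibitem[Kos59]{Kos59}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

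\bibitem[KS23]{KS23}
M.~Kwan and L.~Sauermann, \emph{Resolution of the quadratic Littlewood--Offord problem}, arXiv:2312.13826 (2023).

\bibitem[MNV16]{MNV16}
R.~Meka, O.~Nguyen, and V.~Vu, \emph{Anti-concentration for polynomials of independent random variables}, Theory Comput. \textbf{12} (2016), Paper No.~11.

\bibitem[MO10]{MO10}
A.~Montanaro and T.~J. Osborne, \emph{Quantum boolean functions}, Chic. J. Theoret. Comput. Sci. (2010), Article~1.

\bibitem[Mon12]{Mon12}
A.~Montanaro, \emph{Some applications of hypercontractive inequalities in quantum information theory}, J. Math. Phys. \textbf{53} (2012), 122206.

\bibitem[MSW17]{MSW17}
T.~Mai, R.~Speicher, and M.~Weber, \emph{Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension}, Adv. Math. \textbf{304} (2017), 1080--1107.

\bibitem[Nes84]{Nes84}
L.~Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984), 1281--1329.

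\bibitem[Pro82]{Pro82}
R.~A. Proctor, \emph{Solution of two difficult combinatorial problems with linear algebra}, Amer. Math. Monthly \textbf{89} (1982), 721--734.

\bibitem[RV13]{RV13}
A.~Razborov and E.~Viola, \emph{Real advantage}, ACM Trans. Comput. Theory \textbf{5} (2013), Article~17.

\bibitem[Smo93]{Smo93}
R.~Smolensky, \emph{On representations by low-degree polynomials}, 34th Annual Symposium on Foundations of Computer Science, IEEE, 1993, pp.~130--138.

\bibitem[Sta80]{Sta80}
R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem[Tal95]{Tal95}
M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81} (1995), 73--205.

\end{thebibliography}

\end{document}
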